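\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\Rscr}{\mathcal{R}}

\begin{document}

\title{An integrality gap of at most $8/3$ for\\ vertex-disjoint cycles in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the natural LP for packing vertex-disjoint cycles from an uncrossable family in a planar graph has integrality gap at most $\frac83$.
This improves Schlomberg's bound of $\frac{20+\sqrt{130}}{9}\approx 3.489$; the known lower bound is $2$.
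Given a weight oracle, a packing within a factor $\frac83+\varepsilon$ of the LP value can be found in polynomial time.

As a consequence, the upper bound on the Erd\H{o}s--P\'osa ratio of uncrossable families drops from $8.38$ to $6.4$.
This covers directed cycles in planar digraphs and the Fully Planar Vertex-Disjoint Paths Problem.
\end{abstract}

\section{Introduction}

Let $\Cscr$ be a family of cycles in a directed or undirected graph $G=(V,E)$.
In the Cycle Packing Problem one looks for as many pairwise vertex-disjoint members of $\Cscr$ as possible.
We study the LP relaxation
\begin{equation}\label{eq:lp}
\max\Big\{\sum_{C\in\Cscr}x_C \;:\; \sum_{C\in\Cscr:\,v\in C}x_C\le 1\ \ (v\in V),\quad x\ge 0\Big\}
\end{equation}
for planar $G$ and the following class of families.

\begin{definition}[Goemans, Williamson \cite{GoeW98}]
$\Cscr$ is \emph{uncrossable} if, whenever $C_1,C_2\in\Cscr$ and a subpath $P_2$ of $C_2$ meets $C_1$ exactly in its two ends, one of the two subpaths $P_1$ of $C_1$ with these ends has the property that $P_1+P_2\in\Cscr$ and that the edge set $(C_1-P_1)+(C_2-P_2)$ contains a member of $\Cscr$.
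\end{definition}

For algorithmic statements, $\Cscr$ is given by a \emph{weight oracle} \cite{SchTV22}: a polynomial-time procedure that returns a lightest member of $\Cscr$ for any nonnegative edge weights.

Schlomberg, Thiele and Vygen \cite{SchTV22} bounded the integrality gap of \eqref{eq:lp} by $5$ in this setting.
Schlomberg \cite{Sch24} lowered the bound to $\frac{20+\sqrt{130}}{9}\approx3.489$, which is the best one we are aware of.\footnote{The recent thesis \cite{Sch26} is devoted to these problems. We have not been able to compare our result with its full text.}
We show:

\begin{theorem}\label{thm:main}
Let $\Cscr$ be an uncrossable family of cycles in a planar graph.
Then $\Cscr$ contains pairwise vertex-disjoint cycles whose number is at least $\frac38$ times the value of \eqref{eq:lp}.
For every fixed $\varepsilon>0$, given a weight oracle, one can find at least $(\frac83+\varepsilon)^{-1}$ times the LP value many such cycles in polynomial time.
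\end{theorem}

The guarantee is also below that of the $(3+\varepsilon)$-approximation algorithm of \cite{SchTV22}, which uses a different oracle and does not compare its output with the LP.
The known lower bound on the gap is $2$ (see \cite{SchTV22}).
We do not decide whether $2$ is the correct value; Theorem~\ref{thm:main} leaves the interval $[2,\frac83]$.

\subsection{The Erd\H{o}s--P\'osa ratio}

The dual of \eqref{eq:lp} relaxes the problem of hitting all cycles of $\Cscr$ with few vertices.
Berman and Yaroslavtsev \cite{BerY12} proved that its integrality gap is at most $2.4$ for uncrossable families in planar graphs.
As $2.4\cdot\frac83=6.4$, we obtain:

\begin{corollary}\label{cor:ep}
Let $\Cscr$ be an uncrossable family of cycles in a planar graph. If at most $\nu$ cycles of $\Cscr$ are pairwise vertex-disjoint, then some set of at most $6.4\,\nu$ vertices meets all cycles of $\Cscr$.
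\end{corollary}

The previous constant was $8.38$ \cite{Sch24}.

\subsection{New techniques}

As in \cite{SchTV22,Sch24}, we start from an LP solution with laminar support and look for a one-sided cycle $f$ whose neighbours carry little LP value.
Instead of rounding greedily, we analyze a smallest counterexample. This gives access to three tools.

First, in a smallest counterexample every LP constraint is determined by the one-sided cycles that it contains (Lemma~\ref{lem:terminals}).
The LP solution then becomes a tree metric on the one-sided cycles, and Euler's formula can be applied to an auxiliary graph like the one that \cite{Sch24} uses when all cycles are one-sided.

Second, we postpone the decision between $f$ and two disjoint neighbours of $f$ by merging them.
This is a classical idea, familiar from the Five Colour Theorem and as vertex folding \cite{CheKJ01}.
Puhlmann and Schlomberg \cite{PuhS25} merge faces in this way to bound an Erd\H{o}s--P\'osa ratio.
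We need a fractional version, which merges two whole chains of nested cycles and tolerates some contacts between them (Lemma~\ref{lem:fold}).

Third, we distribute the angles in Euler's formula according to the LP values.
Only four possible neighbourhoods of $f$ survive this (Structure Lemma~\ref{lem:structure}), and folding excludes all of them.
Unlike \cite{Sch24}, we do not use the Four Colour Theorem.

\subsection{Examples of uncrossable families}

The following families are uncrossable and have weight oracles \cite{SchTV22}: all directed cycles of a digraph and, in an undirected graph, all cycles, the odd cycles, the shortest cycles, the cycles meeting a given vertex set, and the cycles with exactly one edge from a given set of demand edges.
Packing the last family in a planar graph is the Fully Planar Vertex-Disjoint Paths Problem.

Theorem~\ref{thm:main} applies to all of them.
Corollary~\ref{cor:ep} shows in particular that the feedback vertex number of a planar digraph is at most $6.4$ times its cycle packing number.
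For two of the families smaller Erd\H{o}s--P\'osa constants are known, for instance $3$ for all undirected cycles \cite{CheFS12,MaYZ13} and $4$ for odd cycles \cite{PuhS25}.

\section{Preliminaries}\label{sec:prelim}

We embed $G$ in the sphere. A simple closed curve has two \emph{sides}, the components of its complement.
A family of cycles is \emph{laminar} if any two of its members have a pair of disjoint sides.
Uncrossability is needed only through the following result.

\begin{lemma}[\cite{SchTV22}]\label{lem:laminar}
If $G$ is planar and $\Cscr$ is uncrossable, then \eqref{eq:lp} has an optimum solution with laminar support. Given a weight oracle, one can be computed in polynomial time.
\end{lemma}

Our reductions are easier to describe after pulling the cycles apart. All drawings are piecewise linear.

\begin{definition}
A \emph{curve system} consists of a finite set $\Lscr$ of pairwise disjoint simple closed curves in the sphere and finitely many pairwise disjoint embedded trees, called \emph{connectors}.
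A connector meets a curve in at most one point, where one of its edges crosses the curve.
We write $\Lscr(v)$ for the set of curves crossed by the connector $v$.

Two curves \emph{conflict} if some connector crosses both.
A \emph{packing} is a set of curves without conflicts, and $\nu(\Lscr')$ is the largest size of a packing in $\Lscr'\subseteq\Lscr$.
A vector $x\in[0,1]^{\Lscr}$ is \emph{feasible} if $x(\Lscr(v))\le1$ for every connector $v$.
We call $x(\Lscr')=\sum_{C\in\Lscr'}x_C$ the \emph{weight} of $\Lscr'$.
\end{definition}

\begin{lemma}\label{lem:translate}
For every laminar family of cycles in $G$ there is a curve system with one curve per cycle and one connector per vertex, such that the connector of $v$ crosses exactly the curves of the cycles through $v$.
\end{lemma}
\begin{proof}
Remove a point of some face. In the resulting plane, the interiors of any two of the cycles are disjoint or nested.
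Push each cycle $C$ into its interior by a small distance $\varepsilon_C$, where $\varepsilon_C>\varepsilon_{C'}$ whenever $C$ lies inside $C'$.
This gives disjoint curves.
If the distances are small enough, a small disc around a vertex $v$ is met exactly by the curves of the cycles through $v$, each in one chord.
These chords cut the disc into regions whose adjacency graph is a tree. Draw this tree in the disc as the connector of $v$.
\end{proof}

By Lemmas~\ref{lem:laminar} and~\ref{lem:translate}, the first part of Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:curves}
Every feasible vector $x$ of a curve system satisfies $x(\Lscr)\le\frac83\,\nu(\Lscr)$.
\end{theorem}

The components of the sphere without the curves are the nodes of a tree $T$ whose edges are the curves. We identify subtrees of $T$ with their edge sets.
Since a connector $v$ is connected, $\Lscr(v)$ is a subtree of $T$.
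In other words, \emph{a connector that crosses curves on both sides of $C$ also crosses $C$}. We use this without further mention.

A set of curves is \emph{unnested} if one can choose a closed side of each so that these discs are pairwise disjoint.

\begin{lemma}\label{lem:planar}
\begin{enumerate}
\item[(a)] If five unnested curves conflict pairwise, then some connector crosses four of them.
\item[(b)] If $f,A_1,A_2,A_3$ are unnested and $f$ conflicts with every $A_i$, then at most one connector crosses $A_1,A_2,A_3$ but not $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of a connector outside the chosen discs is connected.
Contracting these parts and the discs shows that the incidence graph of the given curves and the connectors is planar.
If (a) failed, replacing connectors of degree two by edges and those of degree three by triangles would give a plane drawing of $K_5$.
If (b) failed, contracting $f$ together with the connectors crossing it would give a $K_{3,3}$ minor.
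\end{proof}

\section{Bounding the integrality gap}\label{sec:bounding}

Put $\beta:=\frac83$ and suppose that Theorem~\ref{thm:curves} is false.
Until the end of Section~\ref{sec:exclude} we fix a curve system and a feasible $x$ with $x(\Lscr)>\beta\nu(\Lscr)$.
We choose them with $|\Lscr|$ minimum and, subject to this, with $\sum_v|\Lscr(v)|$ minimum.
We discard connectors that cross no curve.
Clearly $|\Lscr|\ge3$, and
\begin{equation}\label{eq:min}
x(\Lscr')\le\beta\nu(\Lscr')\qquad\text{for all }\Lscr'\subsetneq\Lscr .
\end{equation}

Let $S$ be a side of a curve $C$, and let $\Lscr_S$ be the set of curves contained in $S$ (so $C\notin\Lscr_S$).
A packing in $\Lscr_S$ is \emph{interior} if none of its members conflicts with $C$. Its members then conflict with no curve outside $\Lscr_S$.
Let $\mu(S)$ be the largest size of an interior packing.

\begin{lemma}\label{lem:terminals}
For every connector $v$, all leaves of the subtree $\Lscr(v)$ are leaves of $T$.
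\end{lemma}
\begin{proof}
Otherwise some $C\in\Lscr(v)$ has a side $S$ with $\Lscr_S\ne\emptyset$ and $\Lscr_S\cap\Lscr(v)=\emptyset$.
Applying \eqref{eq:min} to $\Lscr_S$ and its complement gives
\[
\nu(\Lscr_S)+\nu(\Lscr\setminus\Lscr_S)>\nu(\Lscr)\ge\mu(S)+\nu(\Lscr\setminus\Lscr_S),
\]
so $\nu(\Lscr_S)\ge\mu(S)+1$.

Cut off the branch of $v$ that enters $S$, so that $v$ no longer crosses $C$.
Then $x$ stays feasible, and by minimality the new system has a packing $\Pscr$ with $|\Pscr|>\nu(\Lscr)$.
Only conflicts involving $C$ were lost, so $C\in\Pscr$.
No conflict between $C$ and $\Lscr_S$ was lost, so $|\Pscr\cap\Lscr_S|\le\mu(S)$.

Replace $C$ and $\Pscr\cap\Lscr_S$ by a maximum packing in $\Lscr_S$. This does not decrease the size.
The result is a packing of the original system: a connector that crosses a curve of $\Lscr_S$ and a curve $C'\in\Pscr\setminus(\Lscr_S\cup\{C\})$ differs from $v$ and crosses $C$, so $C$ and $C'$ would still conflict in the new system.
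This contradicts $|\Pscr|>\nu(\Lscr)$.
\end{proof}

Following \cite{SchTV22}, a curve is \emph{one-sided} if one of its sides contains no curve. We identify it with this side, which is a leaf of $T$.
The one-sided curves crossed by a connector are its \emph{terminals}.
For a set $Q$ of leaves let $T[Q]$ be the smallest subtree containing them, and put $d(f,g):=x(T[f,g])$.
Lemma~\ref{lem:terminals} says that $\Lscr(v)=T[Q]$ for the set $Q$ of terminals of $v$. In particular, $|Q|\ge2$.

For a one-sided curve $f$, let $\Nscr(f)$ consist of $f$ and all curves conflicting with $f$. This is a subtree of $T$.
Whenever $f$ is fixed, we root $T$ at $f$ and use the following notation.
\begin{itemize}
\item $A$ \emph{precedes} $B$ if $A$ lies on the path from $f$ to $B$ (possibly $A=B$). Two curves are \emph{unrelated} if neither precedes the other.
\item For $B\ne f$, let $D_B$ be the closed side of $B$ not containing $f$, and let $\Lscr_B$ be the set of curves in $D_B$, including $B$. We write $\mu(B)$ for the value of $\mu$ on this side.
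\item For a set $U$ of connectors let $\Lscr(U):=\bigcup_{u\in U}\Lscr(u)$. We call $B$ \emph{$U$-free} if $\Lscr_B\setminus\Lscr(U)$ contains a packing of size $\mu(B)+1$.
\end{itemize}
If $\Lscr_B\cap\Lscr(U)=\emptyset$, then $B$ is $U$-free, because $B$ can be added to an interior packing.

\begin{lemma}[Folding]\label{lem:fold}
Let $f$ be one-sided.
\begin{enumerate}
\item[(a)] $x(\Nscr(f))>\beta$.
\item[(b)] Let $P,Q\subseteq\Nscr(f)$ be paths of $T$ that lead away from $f$, have unrelated first curves, and each have weight at least $t>0$.
Let $U$ be a set of connectors not crossing $f$ that includes every connector crossing both a curve of $P$ and a curve of $Q$.
If all curves of $Q$ are $U$-free, then $x(\Nscr(f)\cup\Lscr(U))>\beta+t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:min} and $\nu(\Lscr\setminus\Nscr(f))\le\nu(\Lscr)-1$.

For (b), put $\Rscr:=\Nscr(f)\cup\Lscr(U)$. Note that $t\le1$, since some connector crosses $f$ and all of $P$.
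Partition $[0,t]$ into intervals by laying out the curves of $P$ in order, each $C$ with length $x_C$, and truncating at $t$. Do the same for $Q$.
The common refinement consists of $r\le|P|+|Q|<|\Rscr|$ intervals of positive lengths $y_1,\dots,y_r$.
The $i$-th of them belongs to a curve $A_i\in P$ and a curve $B_i\in Q$.

\emph{The smaller system.}
Take a connector crossing $f$ and $A_r$, and one crossing $f$ and $B_r$. They are distinct by the assumption on $U$.
Following them and passing through the empty side of $f$, we obtain an arc $\gamma$ from $A_r$ to $B_r$.
It meets each $A_i$ and each $B_i$ exactly once, and it meets no curve outside $\Nscr(f)$.
Thus $D_{A_i}\cup\gamma\cup D_{B_i}$ consists of two disjoint discs joined by an arc, and these sets decrease as $i$ grows.
Let $M_i$ be the boundary of a thin neighbourhood of this set, where the neighbourhoods get strictly thinner as $i$ grows.

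Delete the curves in $\Rscr$, the connectors in $U$, and the connectors crossing $f$. Add $M_1,\dots,M_r$.
Also add one connector: a short arc in the empty side of $f$ that leaves $\gamma$ sideways and crosses every $M_i$ once.
A retained connector is disjoint from $\gamma$ and crosses at most one of $A_i,B_i$. It crosses $M_i$, once, if and only if it crosses one of them.
So we have a curve system $\Lscr'$ with $|\Lscr'|<|\Lscr|$.

Give $M_i$ weight $y_i$ and keep all other weights.
The new connector has load $t\le1$.
On a retained connector, the curves $M_i$ contribute at most as much as the deleted curves of $P\cup Q$ did.
Hence the new vector is feasible, and minimality gives
\begin{equation}\label{eq:fold}
x(\Lscr)-x(\Rscr)+t\le\beta\nu(\Lscr').
\end{equation}

\emph{Lifting a packing.}
Let $\Pscr$ be a packing in $\Lscr'$. It contains at most one $M_i$.
Deleted connectors cross only curves of $\Rscr$, so $\Pscr_0:=\Pscr\setminus\{M_1,\dots,M_r\}$ is a packing of the original system.
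If $\Pscr_0=\Pscr$, we can add $f$ to it.

Otherwise $M_i\in\Pscr$ for one $i$. Then no curve of $\Pscr_0$ conflicts with $A_i$ or $B_i$, so $|\Pscr_0\cap\Lscr_{B_i}|\le\mu(B_i)$.
Replace $\Pscr_0\cap\Lscr_{B_i}$ by a packing $\Qscr\subseteq\Lscr_{B_i}\setminus\Lscr(U)$ of size $\mu(B_i)+1$, and add $A_i$.
A connector that crosses a member of $\Qscr$ and a curve outside $\Lscr_{B_i}$ crosses $B_i$ and is not in $U$.
It therefore crosses neither $A_i$ nor a curve of $\Pscr_0$.
So we again get a packing with at least $|\Pscr|+1$ curves.

Thus $\nu(\Lscr')\le\nu(\Lscr)-1$. Now \eqref{eq:fold} and $\beta\nu(\Lscr)<x(\Lscr)$ give $x(\Rscr)>\beta+t$.
\end{proof}

The next lemma, proved in Section~\ref{sec:structure}, provides a curve $f$ whose neighbourhood is covered by four or five simple subtrees.

\begin{lemma}[Structure Lemma]\label{lem:structure}
There is a one-sided curve $f$ such that, with $s:=x(\Nscr(f))-\beta>0$, one of the following holds.
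\begin{enumerate}
\item[(i)] There are leaves $g_1,\dots,g_5$ with $d(f,g_i)\le1$ and $d(g_i,g_{i+1})\le1$ for all $i$ modulo $5$.
The \emph{pieces} are the five paths $P_i:=T[f,g_i]$.
\item[(ii)] For some $j\in\{2,3,4\}$ and $k:=5-j$ there are
\begin{itemize}
\item leaves $g_1,\dots,g_{j-1}$ with $d(f,g_i)\le1$, and $d(g_i,g_{i+1})\le1$ for $i<j-1$;
\item connectors $v_1,\dots,v_k$ crossing $f$, each with at most five terminals, where $v_i$ and $v_{i+1}$ share a terminal other than $f$ for $i<k$.
\end{itemize}
The \emph{pieces} are the paths $P_i:=T[f,g_i]$ and the subtrees $\Lscr(v_i)$, four in total.
All of them contain a common set $Z\subseteq\Nscr(f)$ of weight $z>s+\frac23-\frac j6$.
\end{enumerate}
In both cases, every connector crossing $f$ that is not one of the $v_i$ has at most two terminals $g\ne f$, and each such path $T[f,g]$ is contained in a piece.
In particular, the pieces cover $\Nscr(f)$.
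\end{lemma}

In Section~\ref{sec:exclude} we show that neither case can occur. This proves Theorem~\ref{thm:curves}.

\section{Proof of the Structure Lemma}\label{sec:structure}

We repeatedly use that a closed walk through a set $Q$ of leaves traverses each edge of $T[Q]$ at least twice.
So its $d$-length is at least $2x(T[Q])$, with equality for a walk of at most three steps.

\subsection{An auxiliary plane graph}

By Lemma~\ref{lem:fold}(a), every one-sided curve is a terminal of some connector.
Place a vertex in the empty side of each one-sided curve and reroute the connectors within these sides to end there.
Around each connector with $q$ terminals, draw a cycle of $q$ edges through its terminals that closely follows the connector.
It bounds a face, the \emph{connector face}; for $q=2$ this is a digon.
Keep one connected component of the resulting plane multigraph.
Each of its edges $gh$ satisfies $d(g,h)\le1$.

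We subdivide all other faces of length at least four, preserving this property.
On the boundary walk of such a face take a vertex $g$ farthest from a fixed leaf $r$, and let $a,b$ be its neighbours on the walk.
The four-point inequality for tree metrics gives
\[
d(a,b)+d(g,r)\le\max\{d(a,g)+d(b,r),\ d(b,g)+d(a,r)\}\le1+d(g,r).
\]
So we may cut off the triangle $a,g,b$ by a new edge $ab$. Loops and parallel edges are allowed.
Repeating this, we get a connected plane multigraph $H$ in which every face is a digon, a triangle, or a connector face of length at least four. We call the last kind \emph{big}.

Consider a corner $\kappa$ at a vertex $f$. Let its face have vertex set $Q$, and let its two edges lead to $g$ and $h$. Define its \emph{contribution}
\[
c_\kappa:=x(T[Q])-\tfrac12\big(d(f,g)+d(f,h)\big).
\]
In a digon $c_\kappa=0$. In a triangle $c_\kappa=\frac12d(g,h)\le\frac12$.
Let $Z$ be the intersection of the paths $T[f,g]$ over all neighbours $g$ of $f$ in $H$, and let $z:=x(Z)$.
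Then $Z\subseteq\Nscr(f)$, and $c_\kappa\le1-z$ for every corner of a big face at $f$. We claim that
\begin{equation}\label{eq:corners}
x(\Nscr(f))\le z+\sum_{\kappa\text{ at }f}c_\kappa .
\end{equation}
Indeed, every $x_C$ has a nonnegative coefficient in every $c_\kappa$. Let $C\in\Nscr(f)\setminus Z$.
If $C$ lies on none of the paths $T[f,g]$, then its coefficient is $1$ in the corner of a connector that crosses $f$ and $C$.
Otherwise it lies on some but not all of these paths. Going around $f$, we then find two corners in which its coefficient is $\frac12$.

\subsection{Angles}

Assign an \emph{angle} to every corner as follows:
\begin{itemize}
\item $0$ in a digon and $\frac13$ in a triangle;
\item the point of $[\frac13,\frac23]$ closest to $c_\kappa$ in a face of length four or five;
\item $\frac23$ in a face of length at least six.
\end{itemize}
The angles in a face of length $q$ sum to at most $q-2$. This is clear unless $q\in\{4,5\}$.
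In those cases let $p$ be the $d$-length of the boundary, so that $p\ge2x(T[Q])$ and $x(T[Q])\le1$.

For $q=4$, two opposite contributions sum to $2x(T[Q])-\frac p2\le1$.
The two angles then sum to at most $1$ as well: either one of them is $\frac13$, or both are at most their contributions.
For $q=5$, if some angle is $\frac13$, the total is at most $\frac13+4\cdot\frac23=3$.
Otherwise the total is at most the sum of the contributions, which is $5x(T[Q])-p\le3$.

By Euler's formula, the numbers $q-2$ sum to $2|V(H)|-4$ over all faces.
So we can fix a vertex $f$ whose angles sum to less than $2$.
Put $\ell:=x(\Nscr(f))=\beta+s$. By Lemma~\ref{lem:fold}(a), $s>0$.

From now on we ignore digon corners, since both edges of such a corner lead to the same neighbour.
At most five corners remain at $f$, and cyclically consecutive ones share a neighbour of $f$.
Let $j$ of them lie in triangles and $k$ in big faces.
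A corner of a big face is \emph{wide} if its angle is $\frac23$, and \emph{narrow} otherwise.
A narrow corner contributes at most its angle, and its face has length at most five.
A triangle corner contributes at most its angle plus $\frac16$.

\subsection{The neighbourhood of $f$}

\emph{There is no wide corner at $f$.}
Suppose that $\kappa$ is one. Then $z+c_\kappa\le1$, and the other angles sum to less than $\frac43$.
The other corners contribute less than $\frac53$:
\begin{itemize}
\item If one of them is wide, it contributes at most $1$, and there is at most one further corner, contributing less than $\frac23$.
\item If none is wide and $j\le2$, they contribute less than $\frac43+\frac26$.
\item If none is wide and $j=3$, they are just these three corners and contribute at most $\frac32$.
\end{itemize}
So \eqref{eq:corners} gives $\ell<\frac83$, a contradiction.

\emph{The case $k=0$.}
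Here $\Nscr(f)$ is covered by the paths to the neighbours of $f$. If $j=0$, there is only one neighbour and $\ell\le1$.
Otherwise the neighbours form a cyclic sequence $g_1,\dots,g_j$, and the closed walk $f,g_1,\dots,g_j,f$ shows $\ell\le\frac{j+1}2$.
Hence $j=5$, which is (i).

\emph{The case $k\ge1$.}
As there is no wide corner, \eqref{eq:corners} yields $\ell<z+2+\frac j6$, that is,
\[
z>s+\tfrac23-\tfrac j6 .
\]
Take as pieces the subtrees $\Lscr(v)$ of the $k$ big faces at $f$, and the paths $T[f,g]$ for the neighbours $g$ lying between two consecutive triangle corners.
Every other neighbour is a terminal of one of the $k$ big faces.
A connector at $f$ whose face is not big has at most two further terminals, and they are neighbours of $f$.
So the last assertion of the lemma holds.

Each piece contains $Z$ and has weight at most $1$. If there are $m$ pieces, then $\ell\le z+m(1-z)$.
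For $j\ge1$ we have $m\le k+j-1\le4$. Equality $m=4$ means that $k=5-j$ and that the triangle corners are consecutive.
\begin{itemize}
\item If $j=0$, then $m\le5$ and $z>\frac23$, so $\ell<\frac73$.
\item If $j=1$, then $m\le4$ and $z>\frac12$, so $\ell<\frac52$.
\item If $j\in\{2,3\}$, then $z>\frac16$, so $m\le3$ would give $\ell<\frac83$. Hence $m=4$.
\item If $j=4$, then $k=1$ and $m=4$.
\end{itemize}
The first two cases are impossible. In the last two, the triangle corners are consecutive and so are the big ones, which gives (ii). \qed

\section{Excluding the four configurations}\label{sec:exclude}

Let $f$, $s$ and the pieces be as in Lemma~\ref{lem:structure}, and put $\ell:=x(\Nscr(f))=\frac83+s$.
A closed walk through $f$ shows:
\begin{equation}\label{eq:walk}
\text{the union of $t\ge1$ consecutive paths $P_i$ has weight at most $\tfrac{t+1}{2}$.}
\end{equation}
In case (ii), adding any further piece to a nonempty union of pieces increases its weight by at most $1-z$.

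\subsection{Private and deep curves}

A curve of $\Nscr(f)$ is \emph{private} if it lies in exactly one piece.
For a piece $X$ let $\pi(X)$ be the weight of its private curves.
Thus $\pi(X)$ is at least $\ell$ minus the weight of the union of the other pieces.
Pieces are closed under taking preceding curves, so private curves of different pieces are unrelated.
The private curves of $P_i$ form a final segment of the path $P_i\cap\Nscr(f)$.

A curve is \emph{deep} if it is the first curve of a path in $\Nscr(f)$ that leads away from $f$ and has weight at least $s$. We record three facts.

\begin{enumerate}
\item[(F1)] \emph{Any two unrelated deep curves conflict.}
Otherwise Lemma~\ref{lem:fold}(b), with $U=\emptyset$ and $t=s$, gives $\ell>\beta+s$.

\item[(F2)] \emph{The non-deep private curves of a piece have weight less than $s$ for a path $P_i$, less than $4s$ for $\Lscr(v_i)$, and less than $3s$ for $\Lscr(v_i)$ if $k\ge2$.}
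Indeed, on a path from $f$ to a leaf, the non-deep curves of $\Nscr(f)$ form a segment of weight less than $s$.
The private curves of $\Lscr(v_i)$ lie on the paths to the terminals that $v_i$ shares with no other $v_{i'}$.

\item[(F3)] \emph{A connector crossing $f$ crosses private curves of at most two pieces.}
For $v_i$ this is clear. For all others it follows from the last assertion of Lemma~\ref{lem:structure}.
\end{enumerate}

\begin{lemma}\label{lem:hub}
If every piece contains a deep private curve, then one connector $u$, not crossing $f$, crosses all deep private curves.
Moreover, $u$ crosses every curve that precedes a deep private curve and does not lie in all pieces.
\end{lemma}
\begin{proof}
Choose deep private curves from four different pieces. Together with $f$ they are unnested, and the five curves conflict pairwise by (F1).
By Lemma~\ref{lem:planar}(a) and (F3), some connector crosses the four chosen curves but not $f$.
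By Lemma~\ref{lem:planar}(b), this connector stays the same when one of the four curves is exchanged.
Any two such quadruples are linked by single exchanges, which proves the first claim.
A curve as in the second claim lies on the path of $T$ between two deep private curves.
\end{proof}

\subsection{Four pieces}

Assume that (ii) holds.

\medskip\noindent\emph{Case $j=2$.}
Here $z>s+\frac13$. Any three pieces have a union of weight at most $3-2z$, so every piece $X$ satisfies
\[
\pi(X)\ge\ell-(3-2z)=s+2z-\tfrac13>3s+\tfrac13 .
\]
By (F2), the deep private curves of each piece have weight more than $\frac13$.
Lemma~\ref{lem:hub} gives $x(\Lscr(u))>\frac43$, a contradiction.

\medskip\noindent\emph{Case $j=3$.}
Here $z>s+\frac16$. By \eqref{eq:walk}, $\ell\le\frac32+2(1-z)$, and so $s<\frac16$. We have
\[
\pi(P_i)\ge\ell-(3-2z)>3s,\qquad
\pi(\Lscr(v_i))\ge\ell-\big(\tfrac52-z\big)>\tfrac13+2s>3s .
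\]
By (F2), Lemma~\ref{lem:hub} applies.
Let $\Pi$ be the total weight of the private curves.
All other curves of $\Nscr(f)\setminus Z$ lie in at least two pieces, so $\Pi+2(\ell-z-\Pi)\le4(1-z)$. Therefore
\[
\Pi\ge2\ell+2z-4>\tfrac53+4s .
\]
By (F2), the non-deep private curves have total weight less than $8s$.
Hence $x(\Lscr(u))>\frac53-4s>1$, a contradiction.

\medskip\noindent\emph{Case $j=4$.}
Here $z>s$. By \eqref{eq:walk}, $\ell\le3-z$, and so $s<\frac16$. We have
\[
\pi(P_1),\,\pi(P_3)\ge\ell-\big(\tfrac52-z\big)>\tfrac16+2s,\qquad
\pi(\Lscr(v_1))\ge\ell-2=\tfrac23+s>4s .
\]
So these three pieces contain deep private curves.

Suppose first that $P_2$ contains none. Then $\pi(P_2)<s$.
The last deep curves of $P_1$ and $P_3$ are private, so they conflict by (F1).
Hence the far ends of $P_1\cap\Nscr(f)$ and $P_3\cap\Nscr(f)$ are at distance less than $1+2s$.
Both are at distance at most $1$ from $f$, so the union of these two paths has weight less than $\frac32+s$. This gives the contradiction
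\[
\ell<\big(\tfrac32+s\big)+(1-z)+s<\tfrac52+s .
\]

So Lemma~\ref{lem:hub} applies.
A non-private curve of $\Nscr(f)$ lies on some $P_i$ and precedes its private curves.
Thus every curve of $\Nscr(f)$ is crossed by $u$, or is private and not deep, or lies in all four pieces.
These three classes have weight at most $1$, less than $7s$, and at most $1-\pi(P_1)<\frac56-2s$, respectively.
So $\frac83+s<\frac{11}6+5s$, that is, $s>\frac5{24}$. This contradicts $s<\frac16$.

\subsection{Five pieces}

Assume that (i) holds. By \eqref{eq:walk}, $\ell\le3$, so $s\le\frac13$.
Any four of the five paths are cyclically consecutive, so
\[
\pi(P_i)\ge\ell-\tfrac52=s+\tfrac16\qquad(i=1,\dots,5).
\]
By (F2), the deep private curves of each $P_i$ have weight more than $\frac16$.
The connector $u$ of Lemma~\ref{lem:hub} crosses all of them. Hence
\[
w:=x(\Lscr(u)\setminus\Nscr(f))<\tfrac16 .
\]
Let $q_i$ be the weight of the private curves of $P_i$ that $u$ does not cross. By (F2), $q_i<s$.
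Every other curve of $\Nscr(f)$ is crossed by $u$ or lies in all five pieces. Therefore
\[
\ell\le\sum_{i=1}^5q_i+(1-w)+\big(1-\pi(P_1)\big),
\qquad\text{and so}\qquad
\sum_{i=1}^5q_i\ge\tfrac56+2s+w .
\]
Since $s\le\frac13$, any two distinct indices $a,b$ satisfy
\begin{equation}\label{eq:two}
q_a+q_b>\tfrac56-s+w>s+w .
\end{equation}
Call a piece \emph{free} if all its private curves are $\{u\}$-free.

\medskip\noindent\emph{Case 1: at least four pieces are free.}
Consider the first private curves of four free pieces. They are deep, so $u$ crosses them.
If they conflicted pairwise even without $u$, then by Lemma~\ref{lem:planar}(a) and (F3) a second connector would cross all four but not $f$. This is excluded by Lemma~\ref{lem:planar}(b).
So for two free pieces, $u$ is the only connector crossing both first private curves.
It is then the only connector crossing private curves of both pieces.

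Apply Lemma~\ref{lem:fold}(b) to the private parts of these two pieces, with $U=\{u\}$ and $t=s+\frac16$.
It gives $\ell+w>\beta+s+\frac16$, that is, $w>\frac16$. This is a contradiction.

\medskip\noindent\emph{Case 2: two pieces $P_a,P_b$ are not free.}
For $i\in\{a,b\}$ let $B_i$ be a private curve of $P_i$ that is not $\{u\}$-free, and put $\mathcal K_i:=\Lscr_{B_i}\setminus\Lscr(u)$.
By definition $\nu(\mathcal K_i)\le\mu(B_i)$, so \eqref{eq:min} gives $x(\mathcal K_i)\le\beta\mu(B_i)$.

The connector $u$ crosses some curve of $\Lscr_{B_i}$, since otherwise $B_i$ would be $\{u\}$-free. It also crosses private curves of other pieces.
So it crosses all private curves preceding $B_i$, and the curves counted by $q_i$ belong to $\mathcal K_i$.
Put $\Rscr:=\Nscr(f)\cup\Lscr_{B_a}\cup\Lscr_{B_b}$. By \eqref{eq:two},
\[
x(\Rscr)\le x(\mathcal K_a)+x(\mathcal K_b)+(\ell+w-q_a-q_b)
\le\beta\big(\mu(B_a)+\mu(B_b)+1\big).
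\]
On the other hand, we can extend any packing in $\Lscr\setminus\Rscr$ by $f$ and by maximum interior packings behind $B_a$ and $B_b$. Hence
\[
\nu(\Lscr)\ge\nu(\Lscr\setminus\Rscr)+\mu(B_a)+\mu(B_b)+1 .
\]
With \eqref{eq:min} for $\Lscr\setminus\Rscr$ we get $x(\Lscr)\le\beta\nu(\Lscr)$.
This final contradiction proves Theorem~\ref{thm:curves}. \qed

\section{Computing the packing}\label{sec:algorithm}

The proof of Theorem~\ref{thm:curves} refers to maximum packings and does not directly give an efficient algorithm.
However, an explicitly given laminar family can be packed almost optimally by local search.
We use the following consequence of the planar separator theorem, which underlies the approximation schemes of Mustafa and Ray \cite{MusR10} and Chan and Har-Peled \cite{ChaH12}.

\begin{lemma}[\cite{MusR10,ChaH12}]\label{lem:local}
For every $\delta>0$ there is an integer $b$ with the following property.
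Let $X,Y$ be the colour classes of a planar bipartite graph, and suppose that every $Y'\subseteq Y$ with $|Y'|\le b$ has at least $|Y'|$ neighbours.
Then $|Y|\le(1+\delta)|X|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the algorithmic part remains.
Compute an optimum LP solution with laminar support $\Lscr$ by Lemma~\ref{lem:laminar}, and take $b$ from Lemma~\ref{lem:local} for $\delta:=\frac38\varepsilon$.
Start with the empty packing. As long as it can be enlarged by adding at most $b$ cycles of $\Lscr$ and removing fewer, do so.
For fixed $b$ this takes polynomial time.
Let $\Pscr$ be the result, let $\Qscr$ be a maximum packing in $\Lscr$, and put $X:=\Pscr\setminus\Qscr$ and $Y:=\Qscr\setminus\Pscr$.

The conflict graph on $X\cup Y$ is bipartite, and it is also planar (compare \cite{GarKS22} for the edge-disjoint setting).
To see this, apply Lemma~\ref{lem:translate} to $X\cup Y$.
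Every connector crosses at most two curves, so conflicting curves are adjacent edges of the tree $T$ of this system.
The curves at one node of $T$ are unnested, so they span a planar graph, as in the proof of Lemma~\ref{lem:planar}.
The whole conflict graph arises by gluing these graphs at single vertices along $T$, which preserves planarity.

Since $\Pscr$ is locally optimal, Lemma~\ref{lem:local} applies and gives $|\Qscr|\le(1+\delta)|\Pscr|$.
By Theorem~\ref{thm:curves}, the LP value is at most $\frac83|\Qscr|\le(\frac83+\varepsilon)|\Pscr|$.
\end{proof}

\end{document}
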